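\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B_\gamma}
\newcommand{\cU}{\mathcal U}
\newcommand{\bfe}{\mathbf e}
\newcommand{\sr}{\mathsf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Blume--Capel model: large deviations for all boundary speeds]{Boundary driven weakly asymmetric Blume--Capel model: large deviations for all boundary speeds and for non-reversible reservoirs}
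\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Blume--Capel model, Robin condition, non-reversible reservoirs, large deviations}
\subjclass[2020]{82C22, 60F10, 82C35}

\begin{abstract}
We study the weakly asymmetric Blume--Capel dynamics on a $d$-dimensional cylinder whose ends are coupled to reservoirs of speeds $N^{2-\fa_l}$ and $N^{2-\fa_r}$. Mourragui and Pr\'evost proved the dynamical large deviation principle for $\fa_l<1<\fa_r$. We prove it for all real exponents, including the critical value $1$ which produces Robin conditions, and for every measurable initial profile. The theorem extends to any finite set of spins and to non-reversible reservoirs of finite range. For exponents below $1$, this extension assumes that the boundary layer selects a single density. A reservoir with strictly positive rates shows that such an assumption is needed.
\end{abstract}
\maketitle

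\section{Introduction}

This paper concerns a lattice system of spins which are exchanged in the bulk of a cylinder, under a weak external field, and are modified by reservoirs at its two ends. With spins in $\{-1,0,1\}$ this is the boundary driven weakly asymmetric Blume--Capel model, whose bulk dynamics conserves magnetization and concentration. Exchanges occur at rate of order $N^2$, and a reservoir acts at rate of order $N^{2-\fa}$. One expects a Dirichlet, Robin or Neumann boundary condition according as $\fa<1$, $\fa=1$ or $\fa>1$.

Mourragui and Pr\'evost \cite{MP} proved the dynamical large deviation principle for this model when $\fa<1$ on the left and $\fa>1$ on the right. Their reservoirs are reversible and act on single sites. They mention the Robin case as work in progress, and raise the question of non-reversible reservoirs.

More is known for one conserved quantity. Dirichlet conditions are treated in \cite{BLM,FLM}, and non-critical slow boundaries in \cite{FGN}. At the critical speed, the principle was proved in dimension one for the symmetric exclusion process \cite{FGLN}, for gradient exclusion with a smooth initial profile \cite{BL}, and for exclusion with non-reversible reservoirs \cite{LMS}. Several species without reservoirs are considered in \cite{CRW}. For non-reversible reservoirs faster than the critical speed, hydrodynamic and hydrostatic limits were obtained for particular one-dimensional models in \cite{E,EGN,ELX}.

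Our aim is a single theorem covering all speeds. In every dimension we obtain the following results.
\begin{itemize}
\item For the model of \cite{MP}, the large deviation principle holds for all $(\fa_l,\fa_r)\in\R^2$ and all measurable initial profiles, with no further hypothesis (Corollary \ref{cor:BC}).
\item It holds for any finite set of spins and for reservoirs acting on a finite window (Theorem \ref{thm:main}). For $\fa>1$ the rates are arbitrary. For $\fa=1$ they need only a mild non-degeneracy, and neither reversibility nor concavity. For $\fa<1$ we require that the boundary layer select one density, and Proposition \ref{prop:D} gives criteria for this.
\end{itemize}
One would like to remove the last requirement for irreducible reservoirs. This is impossible for every $\fa\in(0,1)$, already in dimension one (Theorem \ref{thm:fail}). We do not identify the large deviations of reservoirs which violate the requirement, and we do not decide which multi-site reservoirs satisfy it at $\fa=0$.

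There are two main difficulties. First, a fast non-reversible reservoir may produce entropy at a rate much larger than the volume. We use a local Dirichlet form estimate that does not depend on what happens outside a given cube, and apply it both at scale $N$ and at the scale $N^{\fa}$ of the boundary layer. Localizing entropy production is an idea of Fritz \cite{F}, building on \cite{GPV}. Second, the Robin cost is not convex and depends on the trace of the density. We work with currents, as in \cite{BDGJL,PR}, and mollify only in time and along the boundary. These operations commute with the trace, and the resulting regularity suffices for uniqueness. The initial loop and the convex combination in Lemma \ref{lem:dense} come from \cite{QRV,BLM,FLM}. Exponential tilting follows \cite{KOV}, and the formulation of the upper bound by relative entropy follows \cite{M}.

Section \ref{sec:model} defines the model and Section \ref{sec:results} states the results. Section \ref{sec:hydro} proves the hydrodynamic limit and Section \ref{sec:ldp} the large deviation principle. The four appendices contain the local estimates, the study of the boundary layer, uniqueness, and two auxiliary solutions of the heat equation.

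\section{Description of the model}\label{sec:model}

Let $d\ge1$, $\Lambda=(-1,1)\times\mathbb T^{d-1}$ and $\Lambda_N=\{-N,\dots,N\}\times\mathbb T_N^{d-1}$. We write $u=(u_1,u')$. The boundary $\Gamma$ has two \emph{sides} $\Gamma^\pm=\{u_1=\pm1\}$, with outer normal $n$ and discrete versions $\Gamma_N^\pm$.

Let $S$ be a finite set, $(\bfe_a)_{a\in S}$ the basis of $\R^S$, and $\cP\subset\R^S$ the simplex of probability vectors. For $\sigma\in S^{\Lambda_N}$ put $\eta_x=\bfe_{\sigma(x)}$ and $\zeta_{x,i}=\eta_x-\eta_{x+e_i}$. Fix a continuous field $E=(E_1,\dots,E_d):\overline\Lambda\to(\R^S)^d$. The spins at $x$ and $x+e_i$ are exchanged at rate
\begin{equation}\label{bulk}
N^2\exp\Big\{\frac1{2N}E_i(x/N)\cdot\zeta_{x,i}\Big\}.
\end{equation}

Let $\mathbb H=\{w\in\mathbb Z^d:w_1\ge0\}$. For $x\in\Gamma_N^\pm$ and $w\in\mathbb H$, put $x\oplus w=x+(\mp w_1,w')$ and $(\tau_x\sigma)(w)=\sigma(x\oplus w)$. In bulk sums $\tau_x$ is the ordinary shift. Each side has its own
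\begin{itemize}
\item exponent $\fa\in\R$, written $\fa_l$ on the left and $\fa_r$ on the right;
\item finite nonempty window $W\subset\mathbb H$, of depth $K=\max_{w\in W}w_1$;
\item continuous rates $c_\alpha(r)\ge0$, where $r$ runs over the side and $\alpha=(\xi,\xi')\in S^W\times S^W$.
\end{itemize}
At each boundary site $x$, if $\tau_x\sigma=\xi$ on $W$, the \emph{reaction} $\alpha$ replaces $\xi$ by $\xi'$ at rate $N^{2-\fa}c_\alpha(x/N)$. We put $x^*=x\oplus(K,0)$ and, for $\rho\in\cP$,
\[
R_\alpha(r,\rho)=c_\alpha(r)\prod_{w\in W}\rho_{\xi(w)},\qquad
k_\alpha=\sum_{w\in W}(\bfe_{\xi'(w)}-\bfe_{\xi(w)}),\qquad
F(r,\rho)=\sum_\alpha R_\alpha(r,\rho)k_\alpha .
\]
A side is called Dirichlet, Robin or Neumann if $\fa<1$, $\fa=1$ or $\fa>1$. The unions of the Dirichlet sides and of the Robin sides are denoted by $\Gamma_D$ and $\Gamma_R$.

The \emph{Blume--Capel model} of \cite{MP} is the following case. The spin set is $S=\{-1,0,1\}$, the field is $E_i(a)=aE^1_i+a^2E^2_i$, and $W=\{0\}$. A boundary spin jumps to the value $a$ at rate $N^{2-\fa}b_a(r)$, where $b$ is a $C^2$ function with values in the interior of $\cP$. Thus $F(r,\rho)=b(r)-\rho$. Magnetization and concentration are $m=\rho_1-\rho_{-1}$ and $\phi=\rho_1+\rho_{-1}$.

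We now describe the boundary layer at a point $r$ of a Dirichlet side. If $0<\fa<1$, a \emph{layer solution} is a continuous $\cP$-valued function $v(s,y)$, defined for $s>s_0$ and $y\in\R^d_+:=[0,\infty)\times\R^{d-1}$, such that $\partial_1v$ is continuous and
\begin{equation}\label{layer}
\partial_sv=\Delta v\quad(y_1>0),\qquad-\partial_1v=F(r,v)\quad(y_1=0).
\end{equation}
It is \emph{entire} if $s_0=-\infty$. If $\fa\le0$, the \emph{layer process} is the particle system on $S^{\mathbb H}$ in which the reactions occur at every site of $\{w_1=0\}$ with rates $c_\alpha(r)$. Its nearest-neighbour exchanges have rate $1$ if $\fa=0$, and rate $0$ if $\fa<0$. Our hypothesis on Dirichlet sides is the following.

\smallskip
\noindent\textbf{(D)} There is a Lipschitz map $b$ from $\Gamma_D$ to the interior of $\cP$ such that, for every $r\in\Gamma_D$:
\begin{itemize}
\item if $0<\fa<1$, every entire layer solution is identically equal to $b(r)$;
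\item if $\fa\le0$, the spin at $(K,0)$ has law $b(r)$ under every invariant measure of the layer process which is invariant under translations parallel to the boundary.
\end{itemize}

\section{The results}\label{sec:results}

\subsection{Notation}
Fix $T>0$. Let $\mathcal M$ be the space of $[0,\infty)^S$-valued measures on $\overline\Lambda$ of total mass at most $3$, with the weak topology. Let $\mathcal D$ be the Skorokhod space $D([0,T],\mathcal M)$, and let $\pi^N=N^{-d}\sum_x\eta_x\delta_{x/N}$. Fix a measurable $\gamma:\Lambda\to\cP$ and configurations $\sigma^N$ with $\pi^N(\sigma^N)\to\gamma\,du$. The law of the process started from $\sigma^N$ is denoted by $\PP_N$.

We identify absolutely continuous measures with their densities. Integrals over $[0,T]\times\Lambda$ are written $\iint$, and integrals over $[0,T]\times\Gamma_R$ are written $\iint_{\Gamma_R}$. Boundary values are traces. Let $\cB\subset\mathcal D$ be the set of continuous paths of $\cP$-valued densities such that
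\[
\rho\in L^2([0,T],H^1(\Lambda)),\qquad\rho_0=\gamma,\qquad\rho=b\ \text{ on }\Gamma_D .
\]
A \emph{test function} is a smooth $G:[0,T]\times\overline\Lambda\to\R^S$ vanishing on $\Gamma_D$. For $\rho\in\cB$ put
\[
\cL_G(\rho)=\la\rho_T,G_T\ra-\la\gamma,G_0\ra-\iint\rho\cdot\partial_tG+\iint\nabla\rho\cdot\nabla G .
\]
The mobility $\chi(\rho)=\operatorname{diag}(\rho)-\rho\otimes\rho$ acts on each of the $d$ components of a field.

\subsection{Hydrodynamic limit}
The hydrodynamic equation is
\begin{equation}\label{hydro}
\begin{cases}
\partial_t\rho=\nabla\cdot(\nabla\rho-\chi(\rho)E),\quad\rho_0=\gamma,\\
\rho=b&\text{on }\Gamma_D,\\
n\cdot(\nabla\rho-\chi(\rho)E)=F(r,\rho)&\text{on }\Gamma_R,\\
n\cdot(\nabla\rho-\chi(\rho)E)=0&\text{on the Neumann sides.}
\end{cases}
\end{equation}
A weak solution is a path $\rho\in\cB$ with $\cL_G(\rho)=\iint\nabla G\cdot\chi(\rho)E+\iint_{\Gamma_R}G\cdot F(r,\rho)$ for all test functions $G$.

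\begin{proposition}\label{prop:hydro}
Under {\rm(D)}, equation \eqref{hydro} has a unique weak solution, and $\pi^N$ converges to it in probability.
\end{proposition}

We call a reservoir \emph{irreducible} if, for every $r$, the rates $c_\alpha(r)$ define an irreducible chain on $S^W$.

\begin{proposition}\label{prop:D}
A Dirichlet side with Lipschitz rates satisfies {\rm(D)} in each of the following cases.
\begin{enumerate}
\item[(i)] $W=\{0\}$ and the reservoir is irreducible. Then $b(r)$ is its invariant law.
\item[(ii)] $\fa<0$, $W=\{0,\dots,K\}\times\{0\}$ and the reservoir is irreducible.
\item[(iii)] $0<\fa<1$, and there is a Lipschitz $b$ with values in the interior of $\cP$ such that, for every $r$, some convex $V\in C^1(\R^S)$ satisfies $\nabla V(\rho)\cdot F(r,\rho)<0$ for all $\rho\in\cP\setminus\{b(r)\}$.
\end{enumerate}
\end{proposition}

\subsection{Dynamical large deviations}
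For $\rho\in\cB$ define
\begin{equation}\label{J}
J_G(\rho)=\cL_G(\rho)-\iint\nabla G\cdot\chi(\rho)(E+\nabla G)-\iint_{\Gamma_R}\sum_\alpha R_\alpha(r,\rho)\big(e^{k_\alpha\cdot G}-1\big).
\end{equation}
Put $I(\rho)=\sup_GJ_G(\rho)$, the supremum being over test functions, and $I=+\infty$ on $\mathcal D\setminus\cB$.

Let $S_0=\{a:\int\gamma_a>0\}$. The \emph{accessible} spins form the smallest set $S'\supset S_0$ with the following property: if a Robin reaction $(\xi,\xi')$ has nonzero rate and $\xi$ takes values in $S'$, then so does $\xi'$. We assume:

\smallskip
\noindent\textbf{(R)} On a Robin side, each $c_\alpha$ is either identically zero or everywhere positive. If $\Gamma_R\ne\emptyset$ and $\Gamma_D=\emptyset$, all spins are accessible.
\smallskip

Accessibility is automatic if $S_0=S$ or if some Robin reservoir is irreducible.

\begin{theorem}\label{thm:main}
Let $(\fa_l,\fa_r)\in\R^2$, and assume {\rm(D)} and {\rm(R)}. For every closed $\mathcal C\subset\mathcal D$ and every open $\mathcal O\subset\mathcal D$,
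\[
\limsup_{N\to\infty}\frac1{N^d}\log\PP_N(\pi^N\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad
\liminf_{N\to\infty}\frac1{N^d}\log\PP_N(\pi^N\in\mathcal O)\ge-\inf_{\mathcal O}I .
\]
The level sets of $I$ are compact.
\end{theorem}

The Blume--Capel reservoirs satisfy (R), and they satisfy (D) by Proposition \ref{prop:D}(i). This gives:

\begin{corollary}\label{cor:BC}
For the Blume--Capel model, the conclusions of Theorem \ref{thm:main} hold for all $d\ge1$, all $(\fa_l,\fa_r)\in\R^2$, and all measurable initial profiles with $|m|\le\phi\le1$.
\end{corollary}

In this case it suffices to take $G(a)=aG_1+a^2G_2$. If $(m_b,\phi_b)$ are the magnetization and concentration of $b$, the Robin integrand in \eqref{J} is
\[
\big[1-\phi+e^{-G_2}(\phi\cosh G_1-m\sinh G_1)\big]\big[1-\phi_b+e^{G_2}(\phi_b\cosh G_1+m_b\sinh G_1)\big]-1 .
\]
For $\fa_l<1<\fa_r$ this term is absent, and $I$ is the rate function of \cite{MP}.

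The next theorem shows that irreducibility cannot replace (D).

\begin{theorem}\label{thm:fail}
Let $d=1$, $E=0$ and $0<\fa_l<1<\fa_r$, and let $F$ be the flux of the left reservoir. Suppose that $F_a>0$ on $\{\rho\in\cP:\rho_a=p\}$ for some $a\in S$ and $p\in(0,1)$. Start the process from the constant configuration $a$. If $\pi^N$ converges in probability to a weak solution of \eqref{hydro} with Dirichlet datum $b\in\cP$, then $b_a\ge p$.
\end{theorem}

For example, take $S=\{-1,0,1\}$ and $W=\{0,1,2\}$, and give every transition the rate $\eps>0$. In addition, when exactly two spins agree, let the third take their value at rate $1$. Then
\[
F_a\ge3\rho_a(1-\rho_a)(2\rho_a-1)-C\eps .
\]
For small $\eps$ the theorem applies to each $a$ with $p=3/4$. No $b\in\cP$ has $b_1\ge3/4$ and $b_{-1}\ge3/4$. Hence, whatever the datum $b$, the hydrodynamic limit fails for some initial profile, and so does the large deviation principle with rate function $I$.

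\begin{remark}
In the setting of Theorem \ref{thm:fail}, let $|S|=2$, let the left reservoir be irreducible, and suppose that the zeros of $F$ are simple. Then there is a $b$ for which the conclusions of Theorem \ref{thm:main} hold for all $\gamma$ \emph{if and only if} $F$ has a single zero. Indeed, as a function of $\rho_a$, the flux $F_a$ is positive at $0$ and negative at $1$. If it has one zero $b$, Proposition \ref{prop:D}(iii) applies with $V=|\rho-b|^2$. Otherwise there are $p'<p$ with $F_a(p')<0<F_a(p)$. Theorem \ref{thm:fail}, applied to both spins, then gives $p\le b_a\le p'$, which is impossible.
\end{remark}

\section{Steps to prove the hydrodynamic limit}\label{sec:hydro}

We treat all sequences of laws whose entropy is at most of the order of the volume, so that the same argument will give the upper bound. We record which bond or reaction acts at each jump, so all processes are marked point processes. We write $H$ for relative entropy and use the entropy inequality $\E_QX\le H(Q|P)+\log\E_Pe^X$. Hypothesis (D) is in force.

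A \emph{continuous control} consists of a continuous field $U(t,u)$ and of positive continuous functions $\theta_\alpha(t,r)$ on $[0,T]\times\Gamma_R$. Let $\PP_N^{U,\theta}$ be the law obtained by replacing $E$ by $U$, and $c_\alpha$ by $\theta_\alpha c_\alpha$ on $\Gamma_R$. The same replacements define $J^{U,\theta}_G$, $I^{U,\theta}$ and the \emph{controlled equation}
\begin{equation}\label{ctrl}
\cL_G(\rho)=\iint\nabla G\cdot\chi(\rho)U+\iint_{\Gamma_R}\sum_\alpha\theta_\alpha R_\alpha(r,\rho)\,k_\alpha\cdot G\qquad\text{for all test functions }G.
\end{equation}
Put $\PP^0_N=\PP_N^{0,1}$. A sequence of laws $Q_N$, possibly indexed by a subsequence, is \emph{admissible} if $H(Q_N|\PP_N^0)=O(N^d)$. For every $Q$,
\begin{equation}\label{compare}
H(Q|\PP^0_N)\le2H(Q|\PP_N^{U,\theta})+CN^d .
\end{equation}
Indeed, if $X=d\PP_N^{U,\theta}/d\PP_N^0$, the entropy inequality bounds the left side by $2H(Q|\PP_N^{U,\theta})+\log\E_{\PP^0_N}X^2$. Now $X^2$ is a mean-one martingale at time $T$ multiplied by $\exp\int_0^T\sum(\sr'-\sr)^2/\sr\,dt$, where $\sr$ and $\sr'$ run over the rates of the two processes. This sum is $O(N^d)$.

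For a local function $g$, let $\tilde g(\rho)$ be its mean under the product measure with marginal $\rho$. The next statement follows from Propositions \ref{prop:local} and \ref{prop:dir}.

\begin{proposition}[Tightness and replacement]\label{prop:repl}
Let $Q_N$ be admissible. The laws of $\pi^N$ are tight. Let $\rho$ be the limit in law along a subsequence. Almost surely, $\rho$ is a continuous path of $\cP$-valued densities, $\rho_0=\gamma$, and $\nabla\rho$ is square integrable outside every neighbourhood of $\Gamma_D$. For continuous $\Phi$ and local $g$, the following convergences hold jointly in law with that of $\pi^N$:
\begin{align}
\int_0^TN^{-d}\sum_x\Phi(t,\tfrac xN)\,g(\tau_x\sigma_t)\,dt&\to\iint\Phi\,\tilde g(\rho),\label{r1}\\
\int_0^TN^{1-d}\sum_{x\in\Gamma_N^\pm}\Phi(t,\tfrac xN)\,g(\tau_x\sigma_t)\,dt&\to\iint_{\Gamma^\pm}\Phi\,\tilde g(\rho)&&\text{if }\Gamma^\pm\not\subset\Gamma_D,\label{r2}\\
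\int_0^TN^{1-d}\sum_{x\in\Gamma_N^\pm}\Phi(t,\tfrac xN)\,\eta_{x^*}(t)\,dt&\to\iint_{\Gamma^\pm}\Phi\,b&&\text{if }\Gamma^\pm\subset\Gamma_D.\label{r3}
\end{align}
\end{proposition}

\begin{proposition}[Entropy bounds the rate function]\label{prop:liminf}
Suppose that $\limsup N^{-d}H(Q_N|\PP_N^{U,\theta})\le h<\infty$. Then $Q_N$ is admissible, and every limit $\rho$ in law of $\pi^N$ satisfies $\E[I^{U,\theta}(\rho)]\le h$.
\end{proposition}

\begin{proof}
Admissibility follows from \eqref{compare}. Let $j_N(x_1)$ be equal to $\pm1$ up to depth $K$ from the side $\Gamma_N^\pm$, and affine in between. For a test function $G$ put
\[
\psi_t(\sigma)=\sum_xG_t(j_N(x_1),x'/N)\cdot\eta_x .
\]
Dirichlet reactions do not change $\psi_t$. If $\mathfrak L$ is the generator of $\PP_N^{U,\theta}$, the variable
\[
\mathbb M^G=\exp\Big\{\psi_T(\sigma_T)-\psi_0(\sigma_0)-\int_0^Te^{-\psi_t}(\partial_t+\mathfrak L)e^{\psi_t}\,dt\Big\}
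\]
has mean one. By a Taylor expansion and a summation by parts, uniformly over trajectories,
\begin{equation}\label{mart}
\begin{aligned}
N^{-d}\log\mathbb M^G={}&\la\pi^N_T,G_T\ra-\la\pi^N_0,G_0\ra-\int_0^T\la\pi^N_t,(\partial_t+\Delta)G\ra dt+\int_0^TN^{1-d}\sum_{x\in\Gamma_N}\partial_nG\cdot\eta_{x^*}\,dt\\
&-\frac12\int_0^TN^{-d}\sum_{x,i}(\partial_iG\cdot\zeta_{x,i})\big((\partial_iG+U_i)\cdot\zeta_{x,i}\big)dt\\
&-\int_0^TN^{1-d}\sum_{x/N\in\Gamma_R}\sum_\alpha\theta_\alpha c_\alpha\mathbf 1\{\tau_x\sigma_t|_W=\xi\}\big(e^{k_\alpha\cdot G}-1\big)dt+o(1).
\end{aligned}
\end{equation}
The Neumann reactions contribute $O(N^{1-\fa})$ and are included in the error. The product mean of $\zeta_{x,i}\otimes\zeta_{x,i}$ is $2\chi$. By Proposition \ref{prop:repl}, the bounded variable \eqref{mart} converges in law to $J'_G(\rho)$, which is $J_G^{U,\theta}(\rho)$ with $\cL_G$ replaced by
\[
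\cL'_G(\rho)=\la\rho_T,G_T\ra-\la\gamma,G_0\ra-\iint\rho\cdot(\partial_t+\Delta)G+\iint_{\Gamma_D}b\cdot\partial_nG+\iint_{\Gamma\setminus\Gamma_D}\rho\cdot\partial_nG .
\]
Let $G_1=0,G_2,\dots$ be $C^2$-dense in the test functions. The entropy inequality gives
\[
\E_{Q_N}\max_{j\le m}\log\mathbb M^{G_j}\le H(Q_N|\PP_N^{U,\theta})+\log m .
\]
Letting $N\to\infty$ and then $m\to\infty$, we get $\E\sup_GJ'_G(\rho)\le h$.

It remains to show that $\rho\in\cB$ when this supremum is finite, since then $\cL'_G=\cL_G$. Let $\bar b$ be a Lipschitz extension of $b$. Let $\beta(u_1)$ be smooth, equal to $1$ near $\Gamma_D$ and to $0$ near $\Gamma\setminus\Gamma_D$, and put $v=\beta(\rho-\bar b)$. If $G$ vanishes on $\Gamma$, optimizing over multiples of $\beta G$ gives $|\cL'_{\beta G}(\rho)|\le C\|\nabla(\beta G)\|_2$. Expanding $\Delta(\beta G)$ and using the Poincar\'e inequality, we obtain
\[
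\Big|\la v_T,G_T\ra-\la v_0,G_0\ra-\iint v\cdot(\partial_t+\Delta)G\Big|\le C\|\nabla G\|_2 .
\]
So $v$ solves, against these $G$, a heat equation with source in $L^2([0,T],H^{-1})$ and initial value in $L^2$. Testing with the Dirichlet eigenfunctions of $\Lambda$ shows that $v$ is the variational solution, which lies in $L^2([0,T],H^1_0)$. Hence $\rho\in\cB$.
\end{proof}

Put $\Psi(q|R)=q\log(q/R)-q+R$, with $\Psi(0|R)=R$, and $\Psi(q|0)=\infty$ for $q>0$.

\begin{proposition}[Identification of the limit]\label{prop:tilt}
For a continuous control, \eqref{ctrl} has a unique solution $\rho\in\cB$. Under $\PP_N^{U,\theta}$, $\pi^N$ converges to $\rho$ in probability, and
\begin{equation}\label{ctrlcost}
\lim_{N\to\infty}\frac{H(\PP_N^{U,\theta}|\PP_N)}{N^d}=\frac14\iint(U-E)\cdot\chi(\rho)(U-E)+\iint_{\Gamma_R}\sum_\alpha R_\alpha(r,\rho)\Psi(\theta_\alpha|1).
\end{equation}
\end{proposition}

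\begin{proof}
By Proposition \ref{prop:liminf} with $h=0$, every limit satisfies $J^{U,\theta}_{\kappa G}(\rho)\le0$ for all $G$ and all $\kappa\in\R$. Differentiating at $\kappa=0$ gives \eqref{ctrl}, and Lemma \ref{lem:stab} gives uniqueness.

The entropy equals $\E\int_0^T\sum\Psi(\sr'|\sr)dt$, where $\sr'$ and $\sr$ are the rates of the two processes. A bond contributes $\frac18((U_i-E_i)\cdot\zeta_{x,i})^2+o(1)$. A Robin reaction contributes $Nc_\alpha\mathbf 1\{\tau_x\sigma_t|_W=\xi\}\Psi(\theta_\alpha|1)$. Now apply \eqref{r1} and \eqref{r2}.
\end{proof}

Proposition \ref{prop:hydro} is the case $U=E$, $\theta=1$.

\section{Large deviations principle}\label{sec:ldp}

\subsection{Rate function}
\begin{definition}
A \emph{flow} is a triple $(\rho,w,q)$, where $\rho\in\cB$, $w=(w_a)_{a\in S}$ are square integrable vector fields with $\sum_aw_a=0$, and $q_\alpha\ge0$ are integrable on $[0,T]\times\Gamma_R$, such that
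\begin{equation}\label{flow}
\cL_G(\rho)=\iint w\cdot\nabla G+\iint_{\Gamma_R}\sum_\alpha q_\alpha\,k_\alpha\cdot G\qquad\text{for all test functions }G.
\end{equation}
With the convention $0/0=0$, its \emph{cost} is
\[
\cK(\rho,w,q)=\frac14\iint\sum_a\frac{|w_a-(\chi(\rho)E)_a|^2}{\rho_a}+\iint_{\Gamma_R}\sum_\alpha\Psi\big(q_\alpha|R_\alpha(r,\rho)\big).
\]
\end{definition}

\begin{lemma}\label{lem:dual}
For $\rho\in\cB$, $I(\rho)$ is the infimum of the costs of the flows $(\rho,w,q)$. It is attained if it is finite.
\end{lemma}

\begin{proof}
Fix $\rho$. The cost is convex and lower semicontinuous in $(w,q)\in L^2\times L^1$. On its level sets $w$ is bounded in $L^2$ and $q$ is uniformly integrable, so these sets are weakly compact.

For a linear form $f$ on the test functions, let $\mathcal V(f)$ be the minimal cost of the pairs $(w,q)$ for which the right side of \eqref{flow} is $f(G)$. Then $\mathcal V$ is convex and has compact level sets for pointwise convergence. By the Fenchel--Moreau theorem, $\mathcal V(f)=\sup_G\{f(G)-\mathcal V^*(G)\}$. The supremum defining $\mathcal V^*(G)$ is computed pointwise. It is attained at $w=\chi(\rho)(E+2\nabla G)$ and $q_\alpha=R_\alpha e^{k_\alpha\cdot G}$, and it equals the sum of the two integrals in \eqref{J}. Take $f(G)=\cL_G(\rho)$.
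\end{proof}

\subsection{Lower bound}
A flow is \emph{regular} if $w=\chi(\rho)U$ and $q_\alpha=\theta_\alpha R_\alpha(r,\rho)$, where $U$ and $\theta\ge0$ are measurable and
\begin{equation}\label{reg}
\operatorname*{ess\,sup}_{t,u'}\int_{-1}^1|U(t,u_1,u')|^2du_1<\infty,\qquad\|\theta\|_\infty<\infty .
\end{equation}
Then $\rho$ solves \eqref{ctrl}, and the cost is the right side of \eqref{ctrlcost}.

\begin{lemma}[Density of regular flows]\label{lem:dense}
If $I(\rho)<\infty$, there are regular flows $(\rho^j,w^j,q^j)$ such that $\rho^j\to\rho$ in $\mathcal D$ and $\limsup_j\cK(\rho^j,w^j,q^j)\le I(\rho)$.
\end{lemma}

\begin{proof}
Start from the optimal flow $(\rho,w,q)$ of Lemma \ref{lem:dual}. If both sides are Neumann, a test function constant in space shows that $\rho_a=0$, and hence $w_a=0$, for $a\notin S_0$. In that case we discard these spins. Let $\lambda$ and $(\lambda',0,q')$ be as in Lemma \ref{lem:heat}.

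\emph{Step 1: an initial loop.} For small $\delta>0$, consider the flow equal to
\[
(\lambda_t,0,0)\ \text{ on }[0,\delta],\qquad(\lambda_{2\delta-t},2\nabla\lambda_{2\delta-t},0)\ \text{ on }[\delta,2\delta],\qquad(\rho,w,q)_{t-2\delta}\ \text{ on }[2\delta,T].
\]
Its cost is at most $I(\rho)+C\delta+C\int_0^\delta\!\int_\Lambda\sum_a|\nabla\lambda_a|^2/\lambda_a$, which tends to $I(\rho)$ as $\delta\to0$. Its density converges to $\rho$, because $\rho$ and $\lambda$ are continuous paths starting from $\gamma$. So it suffices to approximate, with its cost, a flow $(\rho,w,q)$ of finite cost which equals $(\lambda,0,0)$ on $[0,\delta]$.

\emph{Step 2: positivity.} Put
\[
(\rho^\eps,w^\eps,q^\eps)=(1-\eps)(\rho,w,q)+\eps(\lambda',0,q').
\]
This is a flow, and $\rho^\eps\to\rho$. Four times the bulk integrand of the cost equals
\[
\sum_a|w_a|^2/\rho_a-2w\cdot E+E\cdot\chi(\rho)E .
\]
The first term does not increase when we pass to $(\rho^\eps,w^\eps)$, and the other two converge in $L^1$.

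At the boundary, $R_\alpha$ is a monomial of degree $p=|W|$, so
\begin{equation}\label{mono}
R_\alpha(\rho^\eps)\ge(1-\eps)^pR_\alpha(\rho)+\eps^pR_\alpha(\lambda').
\end{equation}
The log-sum inequality gives
\[
q^\eps_\alpha\log\frac{q_\alpha^\eps}{R_\alpha(\rho^\eps)}\le(1-\eps)q_\alpha\log\frac{q_\alpha}{(1-\eps)^{p-1}R_\alpha(\rho)}+\eps q'_\alpha\log\frac{q'_\alpha}{\eps^{p-1}R_\alpha(\lambda')} .
\]
Since $q'_\alpha\le CR_\alpha(\lambda')$, the last term is at most $C\eps\log(1/\eps)$ for small $\eps$. The remaining terms $R_\alpha(\rho^\eps)-q^\eps_\alpha$ of $\Psi$ converge in $L^1$. Thus $\limsup_{\eps\to0}\cK(\rho^\eps,w^\eps,q^\eps)\le\cK(\rho,w,q)$.

\emph{Step 3: mollification along the boundary.} Fix $\eps$ and put $\lambda^\eps=(1-\eps)\lambda+\eps\lambda'$. Let $\iota_\kappa(t,u')$ be a smooth probability density supported in $[0,\kappa]\times[-\kappa,\kappa]^{d-1}$, with $\kappa<\delta/2$.

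The triple $(\rho-\lambda,w,q)$ vanishes for $t\le\delta$, and we extend it by zero to $t<0$. It satisfies the linear identity \eqref{flow}, with zero initial value and zero trace on $\Gamma_D$. These properties are preserved by delays in time and by translations in $u'$, hence by convolution with $\iota_\kappa$. Therefore
\[
\hat\rho=\lambda^\eps+(1-\eps)(\rho-\lambda)*\iota_\kappa,\qquad\hat w=(1-\eps)\,w*\iota_\kappa,\qquad\hat q=\eps q'+(1-\eps)\,q*\iota_\kappa
\]
satisfy \eqref{flow} with the correct initial and Dirichlet values, and $\sum_a\hat\rho_a=1$.

For $t\le\delta$ this triple is $(\lambda^\eps,0,\eps q')$, as in Step 2. For $t\ge\delta$,
\[
\hat\rho=\rho^\eps*\iota_\kappa+(\lambda^\eps-\lambda^\eps*\iota_\kappa).
\]
On $[\delta/2,T]\times\overline\Lambda$, the components of $\rho^\eps\ge\eps\lambda'$ are bounded below and $\lambda^\eps$ is uniformly continuous. So there is $c>0$ such that $\hat\rho_a\ge c$ for all $a$, all $t\ge\delta$ and all small $\kappa$. In particular $(\hat\rho,\hat w,\hat q)$ is a flow.

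This flow is regular. For $t\le\delta$, take $U=0$ and use \eqref{mono} to bound $\theta$. For $t\ge\delta$, take $U_a=\hat w_a/\hat\rho_a$. Then $\chi(\hat\rho)U=\hat w$, and the first condition in \eqref{reg} follows from
\[
\int_{-1}^1|w*\iota_\kappa|^2du_1\le\|\iota_\kappa\|_2^2\,\|w\|_2^2 .
\]
Also $\hat q$ is bounded. By (R), either $R_\alpha(\hat\rho)$ is bounded below, or $c_\alpha\equiv0$ and $\hat q_\alpha=0$. This gives the second condition.

As $\kappa\to0$, we have $\hat\rho\to\rho^\eps$ in $\mathcal D$ and in $L^2([0,T],H^1)$, so the traces converge too. Moreover $\hat w\to w^\eps$ in $L^2$ and $\hat q\to q^\eps$ in $L^1$. By Jensen's inequality,
\[
(q*\iota_\kappa)\log_+(q*\iota_\kappa)\le(q\log_+q)*\iota_\kappa ,
\]
and the right side converges in $L^1$. Together with $\hat\rho_a\ge c$, this makes the integrands of the cost uniformly integrable on $[\delta,T]$. Hence the cost converges to $\cK(\rho^\eps,w^\eps,q^\eps)$. A diagonal choice of $\delta,\eps,\kappa$ ends the proof.
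\end{proof}

\begin{proof}[Proof of the lower bound]
By Lemma \ref{lem:dense}, it suffices to prove $\liminf N^{-d}\log\PP_N(\pi^N\in\mathcal O)\ge-\cK(\rho,w,q)$ for every regular flow with $\rho\in\mathcal O$. Let $(U,\theta)$ be its control. Choose continuous controls $(U^j,\theta^j)$ converging to $(U,\theta)$ in $L^2$, with $\theta^j$ uniformly bounded. Let $\rho^j$ be the solutions given by Proposition \ref{prop:tilt}.

By Lemma \ref{lem:stab}, $\rho^j\to\rho$ in $L^\infty([0,T],L^2)\cap L^2([0,T],H^1)$. So $\rho^j\in\mathcal O$ for large $j$, and the limit \eqref{ctrlcost} for $(U^j,\theta^j)$ tends to $\cK(\rho,w,q)$. With $P'=\PP_N^{U^j,\theta^j}$, the entropy inequality gives
\[
\log\PP_N(\pi^N\in\mathcal O)\ge-\frac{H(P'|\PP_N)+\log2}{P'(\pi^N\in\mathcal O)} .
\]
The denominator tends to one. Let $N\to\infty$, and then $j\to\infty$.
\end{proof}

\subsection{Upper bound}
Let $\mathcal C$ be closed, and suppose that $-N^{-d}\log\PP_N(\pi^N\in\mathcal C)\to h<\infty$ along a subsequence. The laws $Q_N=\PP_N(\,\cdot\mid\pi^N\in\mathcal C)$ satisfy $N^{-d}H(Q_N|\PP_N)\to h$. By Propositions \ref{prop:repl} and \ref{prop:liminf}, $\pi^N$ has a subsequential limit $\rho$ with $\E I(\rho)\le h$. Since $\rho\in\mathcal C$ almost surely, $\inf_{\mathcal C}I\le h$. This is the upper bound.

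Finally, let $I(\rho^j)\le h$ for all $j$, and let $\mathcal O_j$ be the ball of radius $1/j$ around $\rho^j$. By the lower bound there are $N_j\uparrow\infty$ with
\[
\PP_{N_j}(\pi^{N_j}\in\mathcal O_j)\ge e^{-N_j^d(h+1/j)} .
\]
Condition on these events. Along a subsequence, $\pi^{N_j}$ converges in law to some $\rho$ with $\E I(\rho)\le h$. Since the radii tend to zero, $\rho$ is deterministic and $\rho^j\to\rho$ along this subsequence. Thus $\{I\le h\}$ is compact, and Theorem \ref{thm:main} is proved.\qed

\appendix
\section{Basic tools}

\subsection{Local entropy}
A \emph{move} $\omega$ is a bond or a pair $(x,\alpha)$. Let $\sigma^\omega$ be its result, $\sr_\omega(\sigma)$ its rate under $\PP_N^0$, and $\mathcal N_\omega$ its counting process. After time $T$, all laws are continued with the dynamics of $\PP^0_N$, which does not change the entropy relative to $\PP^0_N$. For a bounded predictable $\varphi=(\varphi_\omega(t))$, put
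\[
Z_t(\varphi)=\sum_\omega\int_0^t\varphi_\omega\,d\mathcal N_\omega-\sum_\omega\int_0^t\sr_\omega\,(e^{\varphi_\omega}-1)\,ds .
\]
Then $e^{Z_t(\varphi)}$ is a mean-one $\PP_N^0$-martingale. Let $H(Q|\PP^0_N)<\infty$, and let $\cU$ be a bounded Borel set of pairs $(\omega,t)$. Define the \emph{local entropy}
\[
h_Q(\cU)=\sup\{\E_QZ_\infty(\varphi):\varphi=0\text{ outside }\cU\}.
\]
It is nonnegative, increasing in $\cU$, superadditive over disjoint sets, and at most $H(Q|\PP_N^0)$.

\begin{lemma}
If $\varphi^1,\dots,\varphi^m$ vanish outside $\cU$, and $\mathcal E_1,\dots,\mathcal E_m$ is a measurable partition of the sample space, then
\begin{align}
\E_Q\max_jZ_\infty(\varphi^j)&\le h_Q(\cU)+\log m,\label{max}\\
\sum_jQ(\mathcal E_j)\,h_{Q(\cdot|\mathcal E_j)}(\cU)&\le h_Q(\cU)+\log m.\label{part}
\end{align}
\end{lemma}

\begin{proof}
We have $\frac1m\sum_je^{Z_t(\varphi^j)}=e^{Z_t(\varphi)}$, where $e^{\varphi_\omega(t)}$ is the average of the numbers $e^{\varphi^j_\omega(t)}$ with weights proportional to $e^{Z_{t-}(\varphi^j)}$. This $\varphi$ is bounded, predictable and zero outside $\cU$, which gives \eqref{max}. For \eqref{part}, bound $\sum_j\mathbf 1_{\mathcal E_j}Z_\infty(\varphi^j)$ by the maximum and optimize over the $\varphi^j$.
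\end{proof}

Let $\psi_t(\sigma)$ be smooth and compactly supported in positive times. Suppose that its increments $\nabla_\omega\psi=\psi(\sigma^\omega)-\psi(\sigma)$ vanish outside $\cU$ and are bounded by $C_0$. Let $\mathfrak L^0$ be the generator of $\PP_N^0$. Applying \eqref{max} to $\pm\kappa\nabla_\omega\psi$ gives, for $0<\kappa\le1$,
\begin{equation}\label{dynkin}
\E_Q\Big|\int(\partial_t+\mathfrak L^0)\psi_t(\sigma_t)\,dt\Big|\le\frac{h_Q(\cU)+\log2}\kappa+C(C_0)\,\kappa\int\sup_\sigma\sum_\omega\sr_\omega(\nabla_\omega\psi_t)^2\,dt .
\end{equation}

\subsection{Dirichlet form estimate}
Let $\nu$ be the uniform probability on $S^{\Lambda_N}$. For a bond $\omega$, put $D_\omega(f)=\int(\nabla_\omega\sqrt f)^2d\nu$. Let $B_L$ be the set of sites of $\Lambda_N$ within sup-distance $L$ of a given site.

\begin{lemma}\label{lem:cacc}
Let $2\le L\le N/5$, and let $\mathcal T$ be a time interval with $N^2|\mathcal T|\le C_0L^2$. Suppose that the reactions meeting $B_{2L}$ have rates at most $C_0N^2/L$. Let $h$ be the local entropy of $Q$ for the moves meeting $B_{2L}$ during $\mathcal T$. Let $f_t$ be the $\nu$-density of the law of $\sigma_t|_{B_L}$ under $Q$. Then
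\[
N^2\int_{\mathcal T}\sum_{\omega\subset B_L}D_\omega(f_t)\,dt\le C(L^d+h),
\]
where the sum is over bonds, and $C$ depends only on $C_0$, $d$, $S$ and the windows.
\end{lemma}

\begin{proof}
For $0\le k\le L$ let $A_k=B_{2L-k}$. Let $f^k_t$ be the density of the law of $\sigma_t|_{A_k}$ plus a constant $\eps\in(0,1)$. Put
\[
X_k=N^2\int_{\mathcal T}\sum_{\omega\subset A_k}D_\omega(f^k_t)\,dt .
\]
For $k\ge1$, let $\partial_k$ be the set of bonds with exactly one end in $A_k$. These bonds lie in $A_{k-1}$, the sets $\partial_k$ are disjoint, and $|\partial_k|\le CL^{d-1}$. Since $f^k$ is a conditional expectation of $f^{k-1}$, convexity of $D_\omega$ gives
\begin{equation}\label{incr}
N^2\int_{\mathcal T}\sum_{\omega\in\partial_k}D_\omega(f^{k-1}_t)\,dt\le X_{k-1}-X_k .
\end{equation}

Fix $k\ge1$ and put $z_\omega=f^k_t(\sigma^\omega)/f^k_t(\sigma)$. The measures $\E_Q\mathcal N_\omega(dt)$ are locally finite and absolutely continuous, so $t\mapsto f^k_t$ is absolutely continuous. The entropy $\int f^k_t\log f^k_t\,d\nu$ lies in $[0,CL^d]$. Its increment over $\mathcal T$ is $\sum_\omega Y_\omega$, where $Y_\omega=\E_Q\int_{\mathcal T}\log z_\omega\,d\mathcal N_\omega$ and $z_\omega$ is evaluated at $\sigma_{t-}$. With $h_\omega=h_Q(\{\omega\}\times\mathcal T)$, we have for every $\kappa>0$
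\begin{equation}\label{Y}
Y_\omega\le\frac1\kappa\Big(h_\omega+\int_{\mathcal T}\E_Q[\sr_\omega(z_\omega^\kappa-1)]\,dt\Big).
\end{equation}
We bound the expectation by the integral against $f^{k-1}_t\nu$. Since $z_\omega^\kappa-1\ge-1$, the error is $O(\eps)$ for fixed $N$, and we omit it below. Summing over the possible new values of the modified spins shows that
\begin{equation}\label{zmean}
\int z_\omega f^{k-1}d\nu=\int f^k(\sigma^\omega)\,d\nu\le C .
\end{equation}
Only three kinds of moves contribute.

\emph{Bonds inside $A_k$.} Take $\kappa=1/2$. Since $\int(\sqrt{z_\omega}-1)f^kd\nu=-\frac12D_\omega(f^k)$, these bonds contribute at most $2h-X_k$.

\emph{Reactions meeting $A_k$.} Take $\kappa=1$. There are $O(L^{d-1})$ such moves, so by \eqref{zmean} they contribute at most $h+CL^d$.

\emph{Bonds of $\partial_k$.} Take $\kappa=1/L$. Write $z=z_\omega$, $g=f^{k-1}$ and $g'=g(\sigma^\omega)$. The change of variables $\sigma\mapsto\sigma^\omega$ turns $z$ into $1/z$, so
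\[
\int(z^\kappa-1)g\,d\nu=\int_{z>1}\Big[(1-z^{-\kappa})(g-g')+z^\kappa(1-z^{-\kappa})^2g\Big]d\nu .
\]
For $z>1$ we have $1-z^{-\kappa}\le\kappa\sqrt z$ and $z^\kappa(1-z^{-\kappa})^2\le C\kappa^2z$. Also $g-g'\le2\sqrt g\,|\sqrt g-\sqrt{g'}|$. By \eqref{zmean} and the Cauchy--Schwarz inequality, the integral is at most $C\kappa\sqrt{D_\omega(g)}+C\kappa^2$. Put $h_k=\sum_{\omega\in\partial_k}h_\omega$. By \eqref{incr} and \eqref{Y}, these bonds contribute at most
\[
Lh_k+C\sqrt{L^{d+1}(X_{k-1}-X_k)}+CL^d .
\]

The total is at least $-CL^d$. Therefore
\[
kX_k\le Ck(L^d+h)+kLh_k+\tfrac14k^2(X_{k-1}-X_k)+CL^{d+1}.
\]
Sum over $1\le k\le L$, and use
\[
\sum_kh_k\le h,\qquad\sum_kk^2(X_{k-1}-X_k)\le X_0+3\sum_kkX_k,\qquad X_0\le CL^{d+2}.
\]
This gives $\sum_kkX_k\le CL^2(L^d+h)$. Since $X_k$ decreases in $k$, we get $X_L\le C(L^d+h)$. Let $\eps\to0$.
\end{proof}

\subsection{Energy estimate and replacement lemmas}
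We use two changes of variables $(t,x)\mapsto(s,y)$, each with a scale $\ell$ and a domain $\Omega$.
\begin{itemize}
\item[(M)] $\ell=N$, $s=t$, $y=x/N$ and $\Omega=[0,T]\times(\overline\Lambda\setminus\Gamma_D)$.
\item[(L)] On a side with $0<\fa<1$, take $\ell=N^\fa$, $s=N^2\ell^{-2}(t-t_N)$ and $x=x_N\oplus\ell y$. Here $x_N$ is a boundary site with $x_N/N\to r$, and the numbers $-N^2\ell^{-2}t_N$ are integers converging to $s_0\in[-\infty,0]$. The domain is $\Omega=\{s\in\R:s\ge s_0\}\times\R^d_+$.
\end{itemize}
In both cases, the reactions corresponding to a compact subset of $\Omega$ have rates $O(N^2/\ell)$.

\begin{proposition}\label{prop:local}
In either scaling, suppose that the local entropy of $Q_N$ on each compact subset of $\Omega$ is $O(\ell^d)$. Then the paths $s\mapsto\ell^{-d}\sum_x\eta_x\delta_y$ are tight, locally in $s$ and for the vague topology. Every limit $v$ is almost surely a continuous path of $\cP$-valued densities with $\nabla v\in L^2_{\rm loc}(\Omega)$. For $\Phi\in C_c(\Omega)$ and local $g$, jointly in law with these paths,
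\[
\int\ell^{-d}\sum_x\Phi\,g(\tau_x\sigma)\,ds\to\int_\Omega\Phi\,\tilde g(v),\qquad
\int\ell^{1-d}\sum_{x\in\Gamma_N}\Phi\,g(\tau_x\sigma)\,ds\to\int\Phi\,\tilde g(v)\,dy'ds,
\]
where the last integral is over the spatial boundary of $\Omega$.
\end{proposition}

Since there is one spin per site, a thin neighbourhood of $\Gamma_D$ carries uniformly small mass. So case (M) gives all of Proposition \ref{prop:repl} except \eqref{r3}.

\begin{proof}
\emph{Tightness.} Let $G(y)$ be smooth with compact support away from the boundary, and put $\psi=\sum_xG(y)\cdot\eta_x$. Divide a bounded range of $s$ into intervals of length $\delta$. On each interval use $\varphi_\omega=\pm\Theta\nabla_\omega\psi$, stopped when $\ell^{-d}\psi$ has moved by $\eps$. If this happens, one of the two variables $Z_\infty$ is at least $\ell^d(\Theta\eps-C_\Theta\delta)$. Apply \eqref{max} to these two functions and to $0$, and sum over the intervals by superadditivity. The probability that it happens in some interval is at most $(C+o(1))/(\Theta\eps-C_\Theta\delta)$. Let $N\to\infty$, $\delta\to0$ and $\Theta\to\infty$. This gives tightness and continuity of the limits. Their densities lie in $\cP$ because there is one spin per site.

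For the rest of the proof, a partition of unity lets us work in the middle half of a cube $B_L$, with $L\asymp\ell$, to which Lemma \ref{lem:cacc} applies. Let $\mu_s$ be the marginal on $B_L$ of a law $Q$ with local entropy $h$. Let $d_\omega(s)\le2\sqrt{D_\omega(f)}$ be the total variation norm of the difference between $\mu_s$ and its image under the exchange $\omega$. Then
\begin{equation}\label{tv}
\int\sum_{\omega\subset B_L}d_\omega(s)^2\,ds\le C\ell^{d-2}(1+h\ell^{-d}).
\end{equation}

\emph{Energy.} Let $\Phi$ be smooth and supported away from the boundary, with $\|\Phi\|_2\le1$. Summation by parts and \eqref{tv} give
\[
\E_Q\int\ell^{-d}\sum_x\partial_i\Phi\;\eta_x(a)\,ds\le C(1+h\ell^{-d})^{1/2}+o(1),
\]
with $C$ independent of $\Phi$. Given $\Phi_1,\dots,\Phi_m$, partition the sample space according to which of the $m$ integrals is largest. Apply this bound to the conditional laws of $Q_N$, and use \eqref{part} and Jensen's inequality. We obtain $\E\max_j\int v_a\,\partial_i\Phi_j\le C$, with $C$ independent of $m$. A dense sequence of functions $\Phi_j$ shows that $\nabla v\in L^2$ almost surely, up to the boundary.

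\emph{Replacement.} By linearity, take $g=\prod_{j\le p}\eta_{w_j}(a_j)$ with distinct sites $w_j$. Let $\bar\eta_x$ be the average of $\eta$ over the sites of $\Lambda_N$ within distance $\eps\ell$ of $x$. Choose $z_1,\dots,z_p$ independently and uniformly among these sites. Then $\tilde g(\bar\eta_x)$ is the mean of $\prod_j\eta_{z_j}(a_j)$.

With probability $1-o(1)$, the $z_j$ are distinct and differ from the $p$ sites used by $g(\tau_x\sigma)$. In that case the two products are related by $p$ transpositions. Write each transposition as a product of exchanges along a path which goes first in direction $1$ and then along the other coordinates. Each bond of the path is used at most twice. By the triangle inequality for total variation,
\[
\big|\E_{\mu_s}[g(\tau_x\sigma)-\tilde g(\bar\eta_x)]\big|\le2\sum_\omega n_x(\omega)\,d_\omega(s)+o(1),
\]
where $n_x(\omega)$ is the expected number of paths containing $\omega$.

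In the bulk, $\sum_xn_x(\omega)\le C\eps\ell$. At the boundary, $\sum_{x\in\Gamma_N}n_x(\omega)\le C$. Indeed, a bond in direction $1$ is used by at most $p$ boundary sites. A path runs parallel to the boundary at a given depth with probability $O(1/\eps\ell)$, and its length is $O(\eps\ell)$. Moreover, only $O(\eps\ell^d)$ bonds occur in the boundary sum.

By \eqref{tv} and the Cauchy--Schwarz inequality, replacing $g(\tau_x\sigma)$ by $\tilde g(\bar\eta_x)$ changes the mean of either integral in the statement by at most $C\sqrt\eps\,(1+h\ell^{-d})^{1/2}+o(1)$. Conditioning on the sign of the difference and using \eqref{part}, we see that the difference is $O(\sqrt\eps)+o(1)$ in $L^1(Q_N)$.

As $N\to\infty$, $\bar\eta$ converges to the corresponding local average of $v$. As $\eps\to0$, this average converges in $L^2$ to $v$ in the bulk and, because $\nabla v\in L^2$, to the trace of $v$ on the boundary.
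\end{proof}

\section{The boundary layer}

\subsection{Layer solutions}
The weak form of \eqref{layer} is
\begin{equation}\label{weaklayer}
\int v\cdot(\partial_s+\Delta)G\,dy\,ds+\int_{y_1=0}\big[v\cdot\partial_1G+F(r,v)\cdot G\big]dy'ds=0,
\end{equation}
for smooth $G$ with compact support in $(s_0,\infty)\times\R^d_+$. Let $P_s$ be the Neumann heat semigroup of $\R_+^d$, with kernel $p_s$. Bounded solutions of the linear Neumann problem are unique. Hence a bounded, weakly continuous solution of \eqref{weaklayer} satisfies
\[
v_s=P_{s-s'}v_{s'}+\int_{s'}^s\int_{z_1=0}p_{s-\tau}(\cdot,z)\,F(r,v_\tau(z))\,dz'd\tau .
\]
Since $F$ is bounded, this formula gives a common modulus of continuity to all entire solutions, and to all solutions with a constant initial value. Since $-\partial_{y_1}p$ is the Poisson kernel of the heat equation in the half-space, it also shows that weak solutions are layer solutions. In particular, the set of entire solutions is compact for locally uniform convergence.

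Finally, an entire solution at $(s,y)$ is an average of its earlier boundary values, because Brownian motion hits the boundary almost surely.

\begin{lemma}\label{lem:zoom}
In scaling {\rm(L)}, suppose that the local entropy of $Q_N$ on each compact set is $o(\ell^d)$. Then every limit $v$ in Proposition \ref{prop:local} is almost surely a layer solution at $r$.
\end{lemma}

\begin{proof}
Apply \eqref{dynkin} to $\psi=\sum_xG(s,y)\cdot\eta_x$. The last integral in \eqref{dynkin} is $O(\ell^d)$. Divide by $\ell^d$, and let $N\to\infty$ and then $\kappa\to0$. In the time $s$, exchanges have rate $\ell^2$ and reactions have rate $\ell c_\alpha$. So, by summation by parts and Proposition \ref{prop:local}, $\ell^{-d}\int(\partial_t+\mathfrak L^0)\psi\,dt$ converges in law to the left side of \eqref{weaklayer}. The latter therefore vanishes almost surely. A countable dense family of functions $G$ suffices.
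\end{proof}

\subsection{Replacement at a Dirichlet side}
\begin{proposition}\label{prop:dir}
Under {\rm(D)}, the convergence \eqref{r3} holds in probability for every admissible sequence.
\end{proposition}

\begin{proof}
\emph{The case $0<\fa<1$.} Put $\ell=N^\fa$. Divide $[0,T]\times\Gamma_N^\pm$ into cells of duration $\ell^2/N^2$ and of sides between $\ell$ and $2\ell$. Their number is of order $(N/\ell)^{d+1}$.

For a cell, let $h_M$ be the local entropy of the moves within distance $M\ell$ of it, at times within $M\ell^2/N^2$ of it. These neighbourhoods split into $C_M$ disjoint families, so the sum of $h_M$ over all cells is at most $C_MN^d$. The average of $h_M/\ell^d$ is therefore $O(C_M\ell/N)$, which tends to zero.

Choose $M_N\to\infty$ and $\eps_N\to0$ slowly. All cells but a vanishing fraction satisfy $h_{M_N}\le\eps_N\ell^d$ and begin after time $M_N\ell^2/N^2$. Call these cells good.

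Take any sequence of good cells, and pass to a subsequence along which their positions converge to some $r$. Lemma \ref{lem:zoom} applies around them with $s_0=-\infty$, and (D) gives $v\equiv b(r)$. By the boundary replacement in Proposition \ref{prop:local}, the average of $\eta_{x^*}$ over the cell tends to $b(r)$ in $L^1(Q_N)$. As the sequence was arbitrary, the average of $\eta_{x^*}-b(x/N)$ tends to zero in $L^1(Q_N)$ uniformly over good cells. This proves \eqref{r3}.

\emph{The case $\fa\le0$.} Let $\mathcal G_r$ be the generator of the layer process. For local $g$ and $\Phi\in C_c^\infty((0,T)\times\Gamma^\pm)$, put $\psi_t=\sum_{x\in\Gamma_N^\pm}\Phi(t,x/N)g(\tau_x\sigma)$. The last integral in \eqref{dynkin} is $O(N^{d+1-\fa})$, while the local entropy is $O(N^d)$. Divide by $N^{d+1-\fa}$, and let $N\to\infty$ and then $\kappa\to0$. We get
\[
\E_{Q_N}\int_0^TN^{1-d}\sum_{x\in\Gamma_N^\pm}\Phi(t,x/N)\,(\mathcal G_{x/N}g)(\tau_x\sigma_t)\,dt\to0 .
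\]
Choose $(t,x)$ uniformly, and take a limit of the laws of $(t,x/N,\tau_x\sigma_t)$. Let $\mu_{t,r}$ be the conditional law of the third component. For almost every $(t,r)$, it is invariant under translations parallel to the boundary, and $\int\mathcal G_rg\,d\mu_{t,r}=0$ for all local $g$. Local functions form a core for $\mathcal G_r$, so $\mu_{t,r}$ is an invariant measure \cite[Chapter I]{L}.

By (D), the convergence \eqref{r3} holds for the expectations. Conditioning on events of probability bounded below preserves admissibility. Applying the result to the events where a component of the difference in \eqref{r3} is above $\eps$, or below $-\eps$, gives convergence in probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
(iii) Fix $r$. At any $\rho\in\cP$ the vector $F(r,\rho)$ points into $\cP$, because $F_a\ge0$ when $\rho_a=0$. So $\nabla V\cdot F\ge0$ at a minimizer of $V$ on $\cP$. Hence $b(r)$ is the only minimizer.

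By compactness, choose an entire solution $v$ which maximizes $V(v(0,0))$, and call the maximum $M$. By translation invariance, every entire solution has $V\le M$ on the boundary. By Jensen's inequality it has $V\le M$ everywhere. Thus, at $(0,0)$,
\[
0\ge\partial_1V(v)=-\nabla V(v)\cdot F(r,v).
\]
This forces $v(0,0)=b(r)$, so $M=\min_{\cP}V$. Every entire solution therefore equals $b(r)$.

(ii) Each window evolves as an autonomous irreducible chain. Its invariant law is unique, strictly positive, and Lipschitz in $r$. Take for $b(r)$ its marginal at $(K,0)$.

(i) The case $\fa<0$ is contained in (ii). For $0<\fa<1$, use (iii) with $V=\sum_a\rho_a^2/b_a$. Indeed, invariance of $b$ gives
\[
\nabla V\cdot F=-\sum_{a,a'}b_a\,c_{(a,a')}\Big(\frac{\rho_{a'}}{b_{a'}}-\frac{\rho_a}{b_a}\Big)^2,
\]
which is negative for $\rho\ne b$ by irreducibility.

For $\fa=0$, let $m(j)$ be the mean of $\eta_{(j,0)}$ under a measure as in (D). Invariance gives $m(j+1)+m(j-1)=2m(j)$ for $j\ge1$. As $m$ is bounded, it is constant. The equation at $j=0$ then reads $F(r,m(0))=0$, so $m(0)=b(r)$.
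\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}
Here $\PP_N=\PP_N^0$. Choose $\kappa\in(0,1-p)$ such that $F_a>0$ when $|\rho_a-p|\le\kappa$. Choose $\eps>0$ such that all entire layer solutions, and all those starting from $\bfe_a$, vary by less than $\kappa$ over any time interval of length $\eps$.

Put $\ell=N^{\fa_l}$ and $\delta_N=\ell^2/N^2$. Let $m_N(t)$ be the average over $[t-\eps\delta_N,t]$ of $\eta_{x^*}(a)$, where $x$ is the left endpoint. Let
\[
\vartheta_N=\inf\{t\ge\eps\delta_N:m_N(t)\le p\}.
\]
We claim that $\PP_N(\vartheta_N\le T)\to0$.

Suppose not. Along a subsequence there are multiples $t_N$ of $\delta_N$ such that the event $\{t_N\le\vartheta_N\le(t_N+\delta_N)\wedge T\}$ has probability at least $cN^{-2}$. Let $Q_N$ be the law conditioned on this event. Its entropy is $O(\log N)=o(\ell)$, so Lemma \ref{lem:zoom} applies around $t_N$ along a further subsequence. The limit $v$ is either entire or starts from $\bfe_a$ at a finite time $s_0$. Put
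\[
\bar v(s,y)=\frac1\eps\int_{s-\eps}^sv_a(s',y)\,ds' .
\]
The rescaled functions $m_N$ are uniformly Lipschitz. By the boundary replacement they converge in law, locally uniformly, to $\bar v(\cdot,0)$. Hence there is a random $s_1\in[0,1]$, with $s_1\ge s_0+\eps$, such that
\[
\bar v(s,0)\ge p\quad\text{for }s_0+\eps\le s<s_1,\qquad\bar v(s_1,0)\le p .
\]
If $s_0$ is finite, then $\bar v(s_0+\eps,\cdot)>p$ by the choice of $\eps$. So in all cases $s_1>s_0+\eps$ and $\bar v(s_1,0)=p$.

The function $\bar v$ is a bounded solution of the heat equation, and therefore an average of its earlier boundary and initial values. Thus $\bar v(s_1,\cdot)\ge p$, and so $\partial_1\bar v(s_1,0)\ge0$. On the other hand, $|v_a(s,0)-p|\le\kappa$ for $s\in[s_1-\eps,s_1]$, whence
\[
\partial_1\bar v(s_1,0)=-\frac1\eps\int_{s_1-\eps}^{s_1}F_a(v(s,0))\,ds<0 .
\]
This contradiction proves the claim. Consequently, for $0\le\Phi\in C_c^\infty(0,T)$, with probability tending to one,
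\[
\int_0^T\Phi\,\eta_{x^*}(a)\,dt\ge p\int_0^T\Phi\,dt-o(1).
\]

Now let $G$ be a test function vanishing near $\Gamma^+$, and let $\psi$ be as in the proof of Proposition \ref{prop:liminf}. The Dynkin martingale of $N^{-1}\psi$ equals the first line of the right side of \eqref{mart} up to $o(1)$. Its quadratic variation is $O(1/N)$, so it tends to zero. If $\pi^N$ converges to a weak solution with datum $b$, comparison with the weak formulation gives
\[
\int_0^T\partial_nG(t,-1)\cdot(\eta_{x^*}-b)\,dt\to0\quad\text{in probability}.
\]
Choosing $\partial_nG(t,-1)=\Phi(t)\bfe_a$ gives $b_a\ge p$.\qed

\section{Uniqueness}

\begin{lemma}\label{lem:stab}
Let $\rho,\rho'\in\cB$ solve \eqref{ctrl} with controls $(U,\theta)$ and $(U',\theta')$. Suppose that $(U,\theta)$ satisfies \eqref{reg} and that $(U',\theta')$ is bounded. Then $v=\rho-\rho'$ satisfies
\[
\sup_t\|v_t\|_2^2+\iint|\nabla v|^2\le C\Big(\iint|U-U'|^2+\iint_{\Gamma_R}|\theta-\theta'|^2\Big),
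\]
where $C$ does not depend on $(U',\theta')$.
\end{lemma}

\begin{proof}
Let $H^1_D$ be the subspace of $H^1$ of functions with zero trace on $\Gamma_D$. We have $v\in L^2([0,T],H^1_D)$ and, by \eqref{ctrl}, $\partial_tv\in L^2([0,T],(H^1_D)^*)$. So $\frac{d}{dt}\|v\|_2^2=2\la\partial_tv,v\ra$, by \cite[Lemma 7.3]{R}. Write
\[
\chi(\rho)U-\chi(\rho')U'=(\chi(\rho)-\chi(\rho'))U+\chi(\rho')(U-U'),
\]
and split the boundary term in the same way. Since $\chi$ and $R_\alpha$ are Lipschitz on $\cP$,
\[
\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le C\int_\Lambda|U|^2|v|^2+C\int_\Gamma|v|^2+C\int_\Lambda|U-U'|^2+C\int_{\Gamma_R}|\theta-\theta'|^2 .
\]
By \eqref{reg}, the first two terms on the right are at most $C\int\sup_{u_1}|v|^2du'$. The one-dimensional Sobolev inequality bounds this by $\frac12\|\nabla v\|_2^2+C\|v\|_2^2$. Gr\"onwall's lemma concludes the proof.
\end{proof}

\section{Positive solutions of the heat equation}

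Let $\lambda$ solve the heat equation with $\lambda_0=\gamma$, with $\lambda=b$ on $\Gamma_D$, and with zero normal derivative on the other sides. By the maximum principle $\lambda$ takes values in $\cP$. It is continuous on $(0,T]\times\overline\Lambda$, and $(\lambda,0,0)$ is a flow.

\begin{lemma}\label{lem:heat}
We have $\iint\sum_a|\nabla\lambda_a|^2/\lambda_a<\infty$. Moreover, under {\rm(R)}, for each $\delta\in(0,T)$ there is a flow $(\lambda',0,q')$ such that:
\begin{itemize}
\item $\lambda'$ is continuous on $(0,T]\times\overline\Lambda$, and $q'_\alpha\le CR_\alpha(r,\lambda')$;
\item $\lambda'_a>0$ on $[\delta/2,T]\times\overline\Lambda$ for all $a\in S$, or for all $a\in S_0$ if both sides are Neumann.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar b$ be a strictly positive Lipschitz extension of $b$, constant if $\Gamma_D=\emptyset$. Testing the equation with $\log(\lambda_a+\eps)-\log(\bar b_a+\eps)$ bounds $\iint|\nabla\lambda_a|^2/(\lambda_a+\eps)$ uniformly in $\eps$. This proves the first claim.

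By the strong maximum principle, after reflection across the non-Dirichlet sides, $\lambda_a>0$ on $(0,T]\times\overline\Lambda$ if $a\in S_0$ or $\Gamma_D\neq\emptyset$. So $(\lambda',q')=(\lambda,0)$ works unless $\Gamma_D=\emptyset$ and $\Gamma_R\ne\emptyset$.

In the remaining case, (R) provides Robin reactions $\alpha_j=(\xi_j,\xi'_j)$, $1\le j\le m$, with positive rates, and with the following property. If $S_j$ is obtained by adding the values of $\xi'_j$ to $S_{j-1}$, then $\xi_j$ takes values in $S_{j-1}$, and $S_m=S$. Choose $0<t_1<\dots<t_m<\delta/2$. Let $z_j$ vanish up to time $t_j$, and afterwards solve the heat equation with $\partial_nz_j=1$ on the side of $\alpha_j$ and $\partial_nz_j=0$ on the other side. It is continuous, bounded, and positive for $t>t_j$. Put
\[
\lambda'=\lambda+\sum_j\eps_jz_jk_{\alpha_j},
\]
and let $q'_{\alpha_j}=\eps_j\mathbf 1\{t>t_j\}$ on the side of $\alpha_j$, all other $q'_\alpha$ being zero.

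We choose the $\eps_j>0$ successively. Before the $j$th term is added, the components indexed by $S_{j-1}$ are bounded below on $[t_j,T]\times\overline\Lambda$. The negative entries of $k_{\alpha_j}$ are among these components. So for small $\eps_j$ they all remain bounded below, and the components in $S_j\setminus S_{j-1}$ become positive for $t>t_j$. The sum of the components stays equal to one. In the end, $R_{\alpha_j}(r,\lambda')$ is bounded below for $t\ge t_j$, which gives the bound on $q'$.
\end{proof}

\end{document}
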